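\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\overline{\mathbf{P}}}
\newcommand{\Poi}{\mathbf{\Pi}}
\newcommand{\Pib}{\overline{\mathbf{\Pi}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Conf}{\mathrm{Config}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large Deviations Principle for the tagged empirical field\\ of a gas with a measurable interaction}
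\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Large Deviations Principle (LDP) for the tagged empirical field of a gas at high temperature, on the whole of $\R^d$, with no regularity or convexity assumption on the interaction. The interaction may be attractive, singular, or many-body. In the mean-field normalization, the LDP holds as soon as the free energy per particle is bounded along a subsequence. This extends a theorem of Padilla-Garza on positive definite interactions in a cube. For a general class of positive definite interactions, which includes sub-Coulomb Riesz kernels, we also obtain the LDP at mid temperature.
\end{abstract}

\section{Introduction and motivation}

Let $X_N=(x_1,\dots,x_N)\in\R^{d\times N}$ be the positions of $N$ particles, $g$ a pair interaction and $V$ a confining potential. The energy of the system is
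\begin{equation}
\mathcal H_N(X_N)=\sum_{i\ne j}g(x_i-x_j)+N\sum_{i=1}^NV(x_i),
\end{equation}
and its Gibbs measure at inverse temperature $\beta=\beta(N)$ is
\begin{equation}
\mathrm d\mathbf P_{N,\beta}=\frac1{Z_{N,\beta}}e^{-\beta\mathcal H_N}\dd X_N,\qquad Z_{N,\beta}=\int_{\R^{d\times N}} e^{-\beta\mathcal H_N}\dd X_N .
\end{equation}
Our main concern is the \emph{high-temperature} regime $\beta=\theta/N$, in which energy and entropy have the same order.

The macroscopic state of the gas is its empirical measure $\emp_N=\frac1N\sum_i\delta_{x_i}$. To see individual particles near a point $x$, one looks at the blown-up configuration $N^{1/d}(X_N-x)$. The \emph{tagged empirical field} of Lebl\'e and Serfaty \cite{LS} records the pair $(x,N^{1/d}(X_N-x))$ as $x$ varies.

Padilla-Garza \cite[Theorem 3.1]{PG} proved an LDP for this field at high temperature. In that theorem $V$ is lower semi-continuous, integrable on a cube and infinite outside it. The kernel $g$ is weakly positive definite, uniformly continuous away from the origin, and dominated by a radially decreasing, locally integrable function. The goal of this paper is to replace these hypotheses by the finiteness of the free energy. There are three reasons to do so.
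\begin{itemize}
\item[1.] At high temperature a finite potential does not keep the gas in a compact set. The natural domain is $\R^d$, and the extension to it is described as non-trivial in \cite[Section 4]{PG}.
\item[2.] Positive definiteness rules out phase transitions and attractive singularities. For the attractive log gas, our result applies at every $\theta$ at which the Gibbs measure exists.
\item[3.] Even for the empirical measure, the results we know of need semi-continuity, exponential moments of all orders, or a compactness hypothesis. We show that one finite partition function is enough.
\end{itemize}
The construction behind our lower bound also works when $N\beta\to\infty$. In the Appendix we use it to extend the mid-temperature LDP of \cite{PG} to general interactions.

\begin{remark}
An absolutely continuous measure and its density are denoted by the same letter.
\end{remark}

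\section{Setting and main definitions}

We define the free energy first, then the field and its state space, and finally the entropy.

\begin{definition}
For a function $\phi$ on $\R^{d\times k}$ and $N\ge k$, let $U_N(\phi)(X_N)$ be the average of $\phi(x_{i_1},\dots,x_{i_k})$ over all $k$-tuples of distinct indices. For a symmetric Borel function $\Phi:\R^{d\times k}\to(-\infty,\infty]$ and a probability density $\rho$, put
\begin{equation}
\Phi_\rho=\Phi+\frac1k\sum_{i=1}^k\log\rho(x_i),\qquad
\I_\Phi(\rho)=\begin{cases}\int\Phi_\rho\dd\rho^{\otimes k}&\text{if }\Phi_\rho\in L^1(\rho^{\otimes k}),\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
We set $\I_\Phi=\infty$ on probability measures without a density. For a pair interaction we write
\begin{equation}
W(x,y)=g(x-y)+\tfrac12V(x)+\tfrac12V(y),\qquad \mathcal E_V^\theta=\theta^{-1}\I_{\theta W}.
\end{equation}
\end{definition}
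Thus $\mathcal E_V^\theta(\rho)$ is the usual thermal energy $\mathcal E(\rho)+\int V\dd\rho+\theta^{-1}\int\rho\log\rho$, where $\mathcal E(\rho)=\iint g(x-y)\dd\rho\dd\rho$, whenever the three integrands have integrable negative parts.

\begin{definition}
Let $\Conf$ be the space of locally finite point configurations in $\R^d$, with the vague topology. We write $|C|(B)$ for the number of points of $C$ in $B$, and $\square_R=[-\frac R2,\frac R2)^d$. Let $\Lc_R$ be the space of Borel functions $F:\R^d\times\Conf\to\R$ such that
\[
F(x,C)=F(x,C\cap\square_R),\qquad F(x,\emptyset)=0,\qquad \|F\|:=\sup_{x,y,C}|F(x,C+\delta_y)-F(x,C)|<\infty .
\]
Note that $|F|\le\|F\|\,|C|(\square_R)$. We put $\Lc=\bigcup_R\Lc_R$.
\end{definition}

\begin{definition}
Let $\M$ be the set of measures $\Pb$ on $\R^d\times\Conf$ whose first marginal is Lebesgue measure, and such that $\int|C|(B)\dd\Pb=|B|$ for every bounded Borel set $B$. We give $\M$ the coarsest topology that makes the maps
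\[
\Pb\mapsto\langle F,\Pb\rangle:=\int F\dd\Pb,\qquad F\in\Lc,
\]
continuous. We write $\Pb=\mathrm dx\,\Pb^x(\mathrm dC)$, and call $\rho(x)=\E_{\Pb^x}[|C|(\square_1)]$ the \emph{intensity} of $\Pb$. It is a probability density. Let $\M_s$ be the set of $\Pb\in\M$ that are invariant under $(x,C)\mapsto(x,C+v)$ for all $v\in\R^d$. Equivalently, $\Pb^x$ is stationary for a.e.\ $x$.
\end{definition}

\begin{definition}
The tagged empirical field of $X_N$ is
\begin{equation}\label{eq:field}
\Pb_N(X_N)=\int_{\R^d}\delta_{(x,\,N^{1/d}(X_N-x))}\dd x\in\M .
\end{equation}
\end{definition}
We do not divide by a volume, and this is what lets the tag range over $\R^d$. For a bounded set $\Omega$ of positive measure, the field of \cite{LS,PG} is $|\Omega|^{-1}\Pb_N$ restricted to $\Omega\times\Conf$.

\begin{definition}
For a probability measure $\mu$ and a finite measure $\nu$, let $\ent[\mu|\nu]=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ if $\mu\ll\nu$, and $\infty$ otherwise. Let $\Poi^\lambda$ be the Poisson process of intensity $\lambda\ge0$. For a stationary point process $\mathbf P$, whose law in $\square_R$ we denote by $\mathbf P_R$, the specific relative entropy is
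\begin{equation}\label{eq:spec}
\Ent[\mathbf P|\Poi^\lambda]=\lim_{R\to\infty}R^{-d}\ent[\mathbf P_R|\Poi^\lambda_R]=\sup_{R>0}R^{-d}\ent[\mathbf P_R|\Poi^\lambda_R].
\end{equation}
The limit exists and equals the supremum by superadditivity; see \cite{GZ}. For a probability density $\mu$, put $\Pib^\mu=\mathrm dx\,\Poi^{\mu(x)}$ and $\overline\Ent[\Pb|\Pib^\mu]=\int_{\R^d}\Ent[\Pb^x|\Poi^{\mu(x)}]\dd x$. Finally, if $\Pb$ has intensity $\rho$, put
\begin{equation}
\Sc(\Pb)=\overline\Ent[\Pb|\Pib^\rho]\quad\text{if }\Pb\in\M_s,\qquad\Sc(\Pb)=\infty\quad\text{otherwise.}
\end{equation}
\end{definition}

\begin{definition}[LDP]
A function $\mathcal F:\M\to[0,\infty]$ is a good rate function if its sublevel sets are compact. The field satisfies an LDP at speed $N$ with rate function $\mathcal F$ under probability measures $P_N$ if
\[
-\inf_{E^\circ}\mathcal F\le\liminf_{N\to\infty}\frac1N\log P_N(\Pb_N\in E)\le\limsup_{N\to\infty}\frac1N\log P_N(\Pb_N\in E)\le-\inf_{\overline E}\mathcal F
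\]
for every $E\subset\M$ for which these events are measurable.
\end{definition}

\section{Main results}

In the statements below, $\rho$ is the intensity of $\Pb$.

\begin{theorem}\label{thm:pair}
Let $\beta=\theta/N$ with $\theta>0$ fixed. Let $g,V:\R^d\to(-\infty,\infty]$ be Borel functions, with $g$ even. Assume:
\begin{itemize}
\item[1.] Confinement. $e^{-\theta V}\in L^1(\R^d)$.
\item[2.] One finite partition function. For some $n\ge2$,
\[
\int_{\R^{d\times n}}\exp\Big(-\frac\theta{n-1}\sum_{i\ne j}g(x_i-x_j)-\theta\sum_iV(x_i)\Big)\dd X_n<\infty .
\]
\item[3.] Non-degeneracy. $\mathcal E_V^\theta$ is not identically $\infty$.
\end{itemize}
Then $\mathcal E_V^\theta$ has a finite minimum, and $\frac1N\log Z_{N,\beta}\to-\theta\min\mathcal E_V^\theta$. Under $\mathbf P_{N,\beta}$, the field $\Pb_N$ satisfies an LDP in $\M$ at speed $N$ with good rate function
\begin{equation}\label{eq:rate}
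\mathcal F(\Pb)=\Sc(\Pb)+\theta\big(\mathcal E_V^\theta(\rho)-\min\mathcal E_V^\theta\big).
\end{equation}
\end{theorem}

The coupling in item 2 is $\theta/(n-1)$, while that of $Z_{n,\theta/n}$ is $\theta/n$. If the Gibbs measure is itself normalized as in item 2, then item 1 can be dropped and the other two hypotheses become necessary. This holds for interactions of any order.

\begin{theorem}\label{thm:many}
Let $\Phi:\R^{d\times k}\to(-\infty,\infty]$ be a symmetric Borel function. Put $\gamma_N=\exp(-NU_N(\Phi))$ and $Z_N=\int\gamma_N\dd X_N$. The following are equivalent.
\begin{itemize}
\item[1.] The sequence $\frac1N\log Z_N$ has a finite limit point.
\item[2.] $Z_n<\infty$ for some $n\ge k$, and $\I_\Phi$ is not identically $\infty$.
\item[3.] $\I_\Phi$ has a finite minimum, $\frac1N\log Z_N\to-\min\I_\Phi$, and under $\gamma_N/Z_N$ the field satisfies an LDP in $\M$ at speed $N$ with good rate function
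\[
\mathcal F(\Pb)=\Sc(\Pb)+\I_\Phi(\rho)-\min\I_\Phi .
\]
\end{itemize}
\end{theorem}

In both theorems the zeros of $\mathcal F$ are the processes $\Pib^\mu$, where $\mu$ minimizes the free energy. There may be several minimizers.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem \ref{thm:pair}, with $\Phi=\theta W$, or the conditions of Theorem \ref{thm:many}.
\begin{itemize}
\item[1.] For every bounded Borel set $\Omega$ of positive measure, the normalized restriction of $\Pb_N$ satisfies an LDP in $\mathcal P(\Omega\times\Conf)$ with the weak topology. The rate of a tagged process is the infimum of $\mathcal F$ over its extensions.
\item[2.] $\emp_N$ satisfies an LDP in $\mathcal P(\R^d)$, with the weak topology, with good rate function $\I_\Phi-\min\I_\Phi$.
\end{itemize}
\end{corollary}

\begin{proof}
The weak topology of $\mathcal P(\Omega\times\Conf)$ is generated by bounded continuous local functions $f$, and $\mathbf 1_\Omega(x)(f(x,C)-f(x,\emptyset))\in\Lc$. Hence restriction is continuous. So is $\Pb\mapsto\rho$, because $\varphi(x)|C|(\square_1)\in\Lc$ for bounded $\varphi$. The intensity of $\Pb_N$ is the convolution of $\emp_N$ with the uniform law on a cube of side $N^{-1/d}$, so the two are uniformly close in the bounded-Lipschitz distance. Both items follow by contraction and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ}, since $\Sc(\Pib^\rho)=0$.
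\end{proof}

\begin{remark}[Examples]\label{rem:ex}
Theorem \ref{thm:pair} applies in the following cases. Item 3 is checked with the uniform law on a bounded set on which $V$ is bounded.
\begin{itemize}
\item[(a)] $g\in L^1_{\rm loc}$ is bounded below, and $0<\int e^{-\theta V}<\infty$.
\item[(b)] $g=-\log|x|$, and $0<\int(1+|x|)^{2\theta}e^{-\theta V}<\infty$. Take $n=2$.
\item[(c)] $g=\log|x|$ for $x\neq0$, $\theta<d$, $e^{-\theta V}\in L^1\cap L^\infty$, and $V$ is bounded on some ball. Indeed
\[
\prod_{i\ne j}|x_i-x_j|^{-\frac\theta{n-1}}\le\frac1n\sum_i\prod_{j:j\ne i}|x_i-x_j|^{-\frac{\theta n}{n-1}},
\]
which gives item 2 once $\theta n/(n-1)<d$. The range $\theta<d$ is optimal. The interaction part of the Gibbs weight is homogeneous of degree $-\theta(N-1)$ in the $d(N-1)$ relative coordinates, so $Z_{N,\beta}=\infty$ if $\theta\ge d$ and $N\geq2$.
\end{itemize}
\end{remark}

\begin{remark}[Comparison with \cite{PG}]
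The setting of \cite[Theorem 3.1]{PG} falls under (a). It is assumed there that $\mathcal E(\mu)>-\infty$ for every probability measure $\mu$. This forces $g$ to be bounded below: if $g(z_j)\le-4^j$, consider $\frac12\delta_0+\sum_{j\ge1}2^{-j-1}\delta_{z_j}$. In that setting $\mathcal E_V^\theta$ has a unique minimizer $\mu_\theta$, whose Euler--Lagrange equation gives
\[
\theta\big(\mathcal E_V^\theta(\rho)-\mathcal E_V^\theta(\mu_\theta)\big)=\theta\mathcal E(\rho-\mu_\theta)+\ent[\rho|\mu_\theta].
\]
Moreover $\Ent[\mathbf P|\Poi^\lambda]=\Ent[\mathbf P|\Poi^t]+t\log(t/\lambda)-t+\lambda$ if $\mathbf P$ has intensity $t$. So \eqref{eq:rate} becomes $\theta\mathcal E(\rho-\mu_\theta)+\overline\Ent[\Pb|\Pib^{\mu_\theta}]$, and Corollary \ref{cor} contains that theorem.
\end{remark}

The only fact about non-interacting particles that we need is the following estimate.

\begin{proposition}[Non-interacting particles]\label{prop:iid}
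For every probability density $\pi$ on $\R^d$ and every $F\in\Lc_R$,
\begin{equation}\label{eq:Lambda}
\Lambda_\pi(F):=\limsup_{N\to\infty}\frac1N\log\int e^{N\langle F,\Pb_N\rangle}\dd\pi^{\otimes N}\le R^{-d}\int_{\R^d}\log\E_{\Poi^{\pi(x)}}\big[e^{R^dF(x,\cdot)}\big]\dd x .
\end{equation}
Furthermore:
\begin{itemize}
\item[1.] If $F_j\in\Lc_R$, $\sup_j\|F_j\|<\infty$ and $F_j\downarrow0$ pointwise, then $\Lambda_\pi(F_j)\to0$.
\item[2.] If $\Pb\in\M_s$ has intensity $\rho$, then $\sup_{F\in\Lc}\big(\langle F,\Pb\rangle-\Lambda_\rho(F)\big)\ge\Sc(\Pb)$.
\end{itemize}
\end{proposition}

The proof of the two theorems has three parts.
\begin{itemize}
\item[1.] We dominate the Gibbs weight by a product over blocks of $n$ particles. This takes the place of the splitting formula of \cite{PG}.
\item[2.] Near a process of intensity $\rho$, we tilt each block so that it lies below $\rho^{\otimes n}$ up to a small mass. Proposition \ref{prop:iid} then gives the upper bound. The reference density is that of the deviation, so no thermal equilibrium measure is needed.
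\item[3.] For the lower bound, we build a trial law from independent cells, with intensity exactly $N\rho$ and with marginals of bounded density. Its energy converges by dominated convergence, so the configurations need not be regularized.
\end{itemize}

\section{Literature review}

At the macroscopic scale, the mean-field limit of Gibbs measures goes back to Messer and Spohn \cite{MS}. LDPs for lower semi-continuous interactions are proved in \cite{DLR,Gar,Ber}, and for vortices in \cite{BG}. Liu and Wu \cite{LW} allow measurable many-body interactions, provided the negative part has exponential moments of all orders; see also \cite{HHMT}. This excludes Remark \ref{rem:ex}(c). Berman \cite{Ber} derives the LDP at negative temperature from a bound on the partition function together with an energy--entropy compactness hypothesis. He asks, after his Corollary 1.4, whether a bounded range of exponential moments suffices, and proves this for lower semi-continuous kernels whose exponential moment in one variable is bounded uniformly in the other. Corollary \ref{cor} needs only the single moment $\int e^{-k\Phi}<\infty$, or any one of the weaker conditions $Z_n<\infty$. Several of these papers allow more general state spaces than ours. None treats the microscopic scale.

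At the microscopic scale, Georgii and Zessin \cite{GZ} proved the LDP for the empirical field of a homogeneous Poisson process, and our topology is modeled on theirs. Canonical Gibbs point processes are studied in \cite{HP}. The tagged field of log and Riesz gases at low temperature is treated in \cite{LS,HLSS}, and a local LDP for Coulomb gases, in a wide range of temperatures, in \cite{AS}. To our knowledge, \cite{PG} is the only earlier LDP for the tagged field of a general mean-field interaction.

Convergence of the local point process at a fixed point to a Poisson process is proved in \cite{Lam} at high temperature, and in \cite{PPT1,PPT2} in part of the mid-temperature regime. For Coulomb and logarithmic kernels, \cite{WZ,DGR} bound the partition function far more precisely than we do. These results neither imply ours nor follow from them.

We borrow several ideas. Averaging over partitions into blocks is Hoeffding's device for $U$-statistics \cite{Hoe}. Building microstates tile by tile is the method of \cite{GZ,LS}. Independent neutral cells are used in \cite{Leb} to compute energies, and stratification along a Hilbert curve is used in \cite{HO}. The splitting of Riesz kernels by scales in the Appendix is classical; see for instance \cite{HS}.

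\section{Preliminaries}

\subsection{Additional notation and elementary facts}

We prove the two theorems together. For Theorem \ref{thm:many} we put $\Gamma_N=\gamma_N$ and assume $Z_n<\infty$. For Theorem \ref{thm:pair} we put $k=2$, $\Phi=\theta W$ and
\begin{equation}\label{eq:GammaI}
\Gamma_N=e^{-\beta\mathcal H_N}=\exp\big(-(N-1)U_N(\Phi)-U_N(\theta V)\big).
\end{equation}
In both cases $\gamma:=\gamma_n=\exp(-nU_n(\Phi))$ is integrable.

We use the standard properties of relative entropy: convexity, the chain rule, superadditivity over a product reference measure, decrease under Markov kernels, and the Donsker--Varadhan formula. Also, for probability measures $Q,\nu$ and an event $E$,
\begin{equation}\label{eq:bit}
Q(E)\,\ent[Q(\cdot|E)|\nu]+Q(E^c)\,\ent[Q(\cdot|E^c)|\nu]\le\ent[Q|\nu]+\log2 .
\end{equation}

The integral in \eqref{eq:field} makes sense with any finite configuration $C$ in place of $X_N$. For $F\in\Lc_R$, a point is seen only from a set of tags of volume $R^d/N$. Therefore
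\begin{equation}\label{eq:lip}
N\,\big|\langle F,\Pb_N(C+\delta_y)\rangle-\langle F,\Pb_N(C)\rangle\big|\le R^d\|F\| .
\end{equation}

\begin{lemma}\label{lem:U}
Let $\phi$ be bounded and uniformly continuous on $\R^{d\times l}$. Let $\Pb\in\M$ have intensity $\rho$, and let $t<\int\phi\dd\rho^{\otimes l}$. Then $\Pb$ has a neighborhood $O$ such that, for large $N$, $\Pb_N\in O$ implies $U_N(\phi)>t$.
\end{lemma}

\begin{proof}
The map $\Pb\mapsto\int\phi\dd\rho^{\otimes l}$ is continuous, because $\Pb\mapsto\rho$ is weakly continuous. Uniformly in $X_N$, its value at $\Pb_N$ is $\int\phi\dd\,\emp_N^{\otimes l}+o(1)=U_N(\phi)+o(1)$.
\end{proof}

\subsection{The free energy and domination by blocks}

\begin{lemma}\label{lem:free}
For every probability density $\rho$, we have $n\,\I_\Phi(\rho)=\ent[\rho^{\otimes n}|\gamma]$.
\end{lemma}

\begin{proof}
We have $\log(\rho^{\otimes n}/\gamma)=nU_n(\Phi_\rho)$. Its negative part is $\rho^{\otimes n}$-integrable, since $\gamma\in L^1$. So it suffices to show that $\Phi_\rho$ is integrable whenever $U_n(\Phi_\rho)$ is. In that case $\Phi_\rho$ is finite a.e. The inclusion matrix of the $k$-subsets against the $n$-subsets of $\{1,\dots,n+k\}$ is square and invertible \cite{Got}. Hence $\Phi_\rho(x_1,\dots,x_k)$ is a linear combination of the integrable functions $U_n(\Phi_\rho)((x_i)_{i\in J})$, where $J$ ranges over these $n$-subsets.
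\end{proof}

For $N>2n$, let $m=m(N)$ be the integer such that $n+1\le N-mn\le2n$.

\begin{lemma}[Domination]\label{lem:dom}
There are functions $\kappa_N\ge0$ of $N-mn$ points, with $\bar\kappa:=\sup_N\int\kappa_N<\infty$, such that
\[
\int f\,e^{mU_N(\phi)}\,\Gamma_N\dd X_N\le\int f\cdot\big((e^\phi\gamma)^{\otimes m}\otimes\kappa_N\big)\dd X_N
\]
for every bounded Borel $\phi$ on $\R^{d\times n}$ and every symmetric Borel $f\ge0$ on $\R^{d\times N}$. In particular $\Gamma_N$ is integrable.
\end{lemma}

\begin{proof}
For $l\ge n$ we have $\gamma_l=\prod_{|J|=n}\gamma((x_i)_{i\in J})^p$ with $1/p=\binom{l-1}{n-1}$, and each index lies in exactly $1/p$ of the sets $J$. In this situation Finner's generalization of H\"older's inequality \cite{Fin} bounds the integral of the product by $\prod_J(\int\gamma)^p$. Thus $\int\gamma_l\le(\int\gamma)^{l/n}$.

Let $l=N-mn$. Take $\kappa_N=\gamma_l$ for Theorem \ref{thm:many}, and $\kappa_N=\gamma_{l-1}\otimes e^{-\theta V}$ for Theorem \ref{thm:pair}. The average of $\log\big((e^\phi\gamma)^{\otimes m}\otimes\kappa_N\big)$ over all permutations of the $N$ variables is then $mU_N(\phi)+\log\Gamma_N$. The claim follows from the inequality of arithmetic and geometric means and the symmetry of $f$.
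\end{proof}

\subsection{Compactness}

Since $|\langle F,\Pb\rangle|\le R^d\|F\|$ for $F\in\Lc_R$, and $\Lc$ separates points, $\M$ embeds in a product of compact intervals indexed by $\Lc$. Its closure $\widehat\M$ is compact. The elements $\xi\in\widehat\M$ are positive linear functionals on $\Lc$.

\begin{lemma}\label{lem:reg}
Let $\xi\in\widehat\M$. Suppose that, for every $R$, $\xi(F_j)\to0$ whenever $F_j\in\Lc_R$, $\|F_j\|\le1$ and $F_j\downarrow0$. Then $\xi\in\M$.
\end{lemma}

\begin{proof}
By hypothesis, $E\mapsto\xi(\mathbf 1_E)$ is a countably additive measure on the set of pairs $(x,C)$ with $C$ a non-empty configuration in $\square_R$. Its first marginal is at most Lebesgue measure, because this is a closed condition that holds on $\M$. Place the missing mass on $C=\emptyset$. The resulting measures have Lebesgue first marginal and are consistent as $R$ varies. By Kolmogorov's theorem, applied over each unit cube of tags, they come from one measure $\Pb$ on $\R^d\times\Conf$.

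By positivity and approximation by simple functions, $\xi(F)=\int F\dd\Pb$ for bounded $F\in\Lc$. If $F\in\Lc_R$, $F\ge0$ and $\|F\|\le1$, then $0\le F-F\wedge j\le(|C|(\square_R)-j)^+$. The hypothesis and monotone convergence give $\xi(F)=\int F\dd\Pb$ again, and such $F$ span $\Lc$. In particular $\int|C|(B)\dd\Pb=|B|$.
\end{proof}

For $\xi\in\widehat\M$, with $O$ ranging over the basic open neighborhoods of $\xi$, define
\[
\underline J(\xi)=-\inf_O\limsup_{N\to\infty}\frac1N\log\Gamma_N(\Pb_N\in O),\qquad
\overline J(\xi)=-\inf_O\liminf_{N\to\infty}\frac1N\log\Gamma_N(\Pb_N\in O).
\]
Both functions are lower semi-continuous, and $\underline J\le\overline J$. The next lemma is the usual passage from local to global bounds (compare \cite[Theorem 4.1.11]{DZ}). It holds for any finite measures $\Gamma_N$.

\begin{lemma}\label{lem:glob}
Let $J:\widehat\M\to(-\infty,\infty]$ be infinite outside $\M$, and suppose that $\underline J\ge J\ge\overline J$. Then $J$ attains its minimum, and $\frac1N\log\int\Gamma_N\to-\min J$. If the minimum is finite, then under $\Gamma_N/\int\Gamma_N$ the field satisfies an LDP in $\M$ with good rate function $J-\min J$.
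\end{lemma}

\begin{proof}
The function $J=\underline J=\overline J$ is lower semi-continuous on a compact space. Its sublevel sets are therefore compact, and they lie in $\M$. Let $E\subset\M$. The definition of $\overline J$ gives $\liminf\frac1N\log\Gamma_N(\Pb_N\in E)\ge-\inf_{E^\circ}J$. The closure of $E$ in $\widehat\M$ is compact and meets $\M$ in $\overline E$. Covering it by finitely many neighborhoods gives $\limsup\frac1N\log\Gamma_N(\Pb_N\in E)\le-\inf_{\overline E}J$. The choice $E=\M$ identifies the normalization.
\end{proof}

Until the Appendix, $J(\Pb)=\Sc(\Pb)+\I_\Phi(\rho)$ on $\M_s$, and $J=\infty$ on the rest of $\widehat\M$.

\section{Proof of Proposition \ref{prop:iid}}

\begin{proof}
\textbf{Step 1} [Poissonization and tiling].
Let $C$ be a Poisson process of intensity $N\pi$. It has exactly $N$ points with probability at least $1/(e\sqrt N)$, and is then a sample of $\pi^{\otimes N}$. So it suffices to bound $\E[e^{N\langle F,\Pb_N(C)\rangle}]$. With $r=RN^{-1/d}$,
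\[
N\langle F,\Pb_N(C)\rangle=\fint_{\square_r}\ \sum_{x\in v+r\mathbb Z^d}R^dF\big(x,N^{1/d}(C-x)\big)\dd v .
\]
For fixed $v$, the terms of the sum depend on disjoint cubes and are independent. By convexity of $Y\mapsto\log\E[e^Y]$,
\begin{equation}\label{eq:tile}
\frac1N\log\E\big[e^{N\langle F,\Pb_N(C)\rangle}\big]\le R^{-d}\int\log\E\big[e^{R^dF(x,N^{1/d}(C-x))}\big]\dd x .
\end{equation}

\textbf{Step 2} [Freezing the intensity].
Let $c=R^d\|F\|$. Adding an independent Poisson process of total intensity $t$ changes $\log\E[e^{R^dF(x,\cdot)}]$ by at most $(e^c-1)t$. The process $N^{1/d}(C-x)$ has intensity $y\mapsto\pi(x+N^{-1/d}y)$. Compare this function and the constant $\pi(x)$ with their minimum. We find that the right sides of \eqref{eq:tile} and \eqref{eq:Lambda} differ by at most
\[
(e^c-1)\fint_{\square_R}\|\pi(\cdot+N^{-1/d}y)-\pi\|_{L^1}\dd y\longrightarrow0 .
\]
This proves \eqref{eq:Lambda}. The integrand in \eqref{eq:Lambda} is bounded in absolute value by $(e^c-1)R^d\pi(x)$, so item 1 follows by dominated convergence.

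\textbf{Step 3} [Duality].
Let $\Omega$ be a ball, and $f(x,C)$ a bounded Borel function of $x\in\Omega$ and $C\cap\square_R$. Apply \eqref{eq:Lambda} to $F=R^{-d}\mathbf 1_\Omega(x)(f(x,C)-f(x,\emptyset))$. The terms $f(x,\emptyset)$ cancel, and Jensen's inequality gives
\[
\langle F,\Pb\rangle-\Lambda_\rho(F)\ge\frac{|\Omega|}{R^d}\Big(\fint_\Omega\E_{\Pb^x}[f]\dd x-\log\fint_\Omega\E_{\Poi^{\rho(x)}}[e^f]\dd x\Big).
\]
By the Donsker--Varadhan formula and the chain rule, the supremum of the right side over $f$ is $\int_\Omega R^{-d}\ent[\Pb^x_R|\Poi_R^{\rho(x)}]\dd x$. Let $\Omega\uparrow\R^d$, then $R\to\infty$. Fatou's lemma gives item 2.
\end{proof}

\section{Proof of Theorems \ref{thm:pair} and \ref{thm:many}, upper bound}\label{sec:up}

In this section we prove that $\underline J\ge J$. We do not assume that $\I_\Phi$ is finite somewhere.

\begin{proof}
\textbf{Step 1} [Resampling blocks].
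Let $\pi$ be a probability density and $L\ge1$. Let $\nu_0,\nu_1\ge0$ be functions on $\R^{d\times n}$ with $\nu_0\le L\pi^{\otimes n}$ and $\int\nu_1\le\epsilon$. Expand
\[
(\nu_0+\nu_1)^{\otimes m}\otimes\kappa_N=\sum_{T\subset\{1,\dots,m\}}\nu^T,
\]
where $\nu^T$ has the factor $\nu_1$ on the blocks in $T$ and $\nu_0$ on the other blocks. Let $F\in\Lc_R$ and $c\geq2nR^d\|F\|$. By \eqref{eq:lip}, moving $n$ points changes $N\langle F,\Pb_N\rangle$ by at most $c$. Replace the blocks in $T$, and the last $N-mn\le2n$ points, by independent samples of $\pi$. This gives
\begin{equation}\label{eq:resample}
\int e^{N\langle F,\Pb_N\rangle}\dd\nu^T\le\bar\kappa\,e^{2c}L^m(\epsilon e^c)^{|T|}\int e^{N\langle F,\Pb_N\rangle}\dd\pi^{\otimes N}.
\end{equation}

\textbf{Step 2} [Points outside $\M$].
Let $\xi\in\widehat\M\setminus\M$. By Lemma \ref{lem:reg}, there are $R,\eta>0$ and $F_j\in\Lc_R$ with $\|F_j\|\le1$, $F_j\downarrow0$, and $\xi(F_j)>\eta$ for all $j$. Let $B_j=\{\langle F_j,\Pb_N\rangle>\eta\}$. Take $\pi$ Gaussian, $\nu_0=\gamma\wedge L\pi^{\otimes n}$ and $\nu_1=\gamma-\nu_0$. Then $\epsilon_L:=\int\nu_1\to0$ as $L\to\infty$, and we take $L$ so large that $\epsilon_L\le1$. Lemma \ref{lem:dom} with $\phi=0$ gives $\Gamma_N(B_j)\le\sum_T\nu^T(B_j)$.

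Put $\delta=\eta/(4R^d)$. The terms with $|T|>\delta m$ have total mass at most $\bar\kappa(2+2\int\gamma)^m\epsilon_L^{\delta m}$. For the other terms, use Markov's inequality and \eqref{eq:resample} with $F=tF_j$ and $c=2nR^dt$, noting that $c|T|\le tN\eta/2$. We obtain
\[
-\underline J(\xi)\le\max\Big\{\frac1n\log\Big(\big(2+2\textstyle\int\gamma\big)\epsilon_L^\delta\Big),\ \displaystyle\frac{\log(2L)}n-\frac{t\eta}2+\Lambda_\pi(tF_j)\Big\}.
\]
Let $j\to\infty$, using item 1 of Proposition \ref{prop:iid}. Then let $t\to\infty$, and finally $L\to\infty$. This shows that $\underline J(\xi)=\infty$.

\textbf{Step 3} [Non-stationary points].
Let $\Pb\in\M\setminus\M_s$. There are $v\in\R^d$, $\varphi\in C_c(\R^d)$ and a bounded local function $f$ with $f(\emptyset)=0$, such that $F(x,C)=\varphi(x)(f(C+v)-f(C))$ satisfies $\langle F,\Pb\rangle\ne0$. On the other hand,
\[
\langle F,\Pb_N\rangle=\int\big(\varphi(x+N^{-1/d}v)-\varphi(x)\big)f(C)\dd\Pb_N(x,C)\longrightarrow0
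\]
uniformly in $X_N$. So some neighborhood of $\Pb$ contains no $\Pb_N$ for large $N$, and $\underline J(\Pb)=\infty$.

\textbf{Step 4} [Stationary points].
Let $\Pb\in\M_s$, and take real numbers $a<\Sc(\Pb)$ and $a'<\I_\Phi(\rho)$. By Proposition \ref{prop:iid}, there are $R$ and $F\in\Lc_R$ with $\langle F,\Pb\rangle>a+\Lambda_\rho(F)$. Put $c=2nR^d\|F\|$, and only then fix $\epsilon>0$.

Let $\phi_M$ be $\log(\rho^{\otimes n}/\gamma)$ truncated to $[-M,M]$, with the value $-M$ where $\rho^{\otimes n}=0$. Then $e^{\phi_M}\gamma\le\rho^{\otimes n}+e^{-M}\gamma$. By Lemma \ref{lem:free}, $\int\phi_M\dd\rho^{\otimes n}\to n\I_\Phi(\rho)$ as $M\to\infty$. Fix $M$ large, and approximate $\phi_M$ boundedly and a.e.\ by continuous functions of compact support. Dominated convergence yields $\phi\in C_c(\R^{d\times n})$ with
\[
\int\phi\dd\rho^{\otimes n}>na',\qquad\int\big(e^\phi\gamma-\rho^{\otimes n}\big)^+\le\epsilon .
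\]

By Lemma \ref{lem:U}, $\Pb$ has a neighborhood $O$ such that, for large $N$, $\Pb_N\in O$ implies both $U_N(\phi)>na'$ and $\langle F,\Pb_N\rangle>a+\Lambda_\rho(F)$. Apply Lemma \ref{lem:dom}. Then sum \eqref{eq:resample} over $T$, with $\pi=\rho$, $L=1$, $\nu_0=e^\phi\gamma\wedge\rho^{\otimes n}$ and $\nu_1=e^\phi\gamma-\nu_0$. The result is
\begin{align*}
\Gamma_N(\Pb_N\in O)&\le e^{-mna'-Na-N\Lambda_\rho(F)}\int e^{N\langle F,\Pb_N\rangle}e^{mU_N(\phi)}\,\Gamma_N\dd X_N\\
&\le e^{-mna'-Na-N\Lambda_\rho(F)}\,\bar\kappa e^{2c}(1+\epsilon e^c)^m\int e^{N\langle F,\Pb_N\rangle}\dd\rho^{\otimes N}.
\end{align*}
Since $mn/N\to1$, it follows that $\underline J(\Pb)\ge a+a'-\epsilon e^c$. The constant $c$ does not depend on $\epsilon$. Let $\epsilon\to0$, and then $a\uparrow\Sc(\Pb)$ and $a'\uparrow\I_\Phi(\rho)$.
\end{proof}

\section{Proof of Theorems \ref{thm:pair} and \ref{thm:many}, lower bound}

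The lower bound rests on the following construction, which does not involve the interaction.

\begin{proposition}\label{prop:cells}
Let $\Pb\in\M_s$ have intensity $\rho$ and satisfy $\Sc(\Pb)<\infty$. Let $O$ be a neighborhood of $\Pb$, and let $\epsilon>0$. Then there are constants $b,D\ge1$ with the following property. For all large $N$, there are a partition of $\R^d$ into Borel cells $A$, with $b_A:=N\rho(A)\in\{1,\dots,b\}$, and symmetric probability measures $q_A$ on $A^{b_A}$. Writing $\rho_A=\rho(\cdot|A)$, and $Q_N$ for the symmetrization of $\bigotimes_Aq_A$, we have:
\begin{itemize}
\item[1.] The one-point marginals of $q_A$ equal $\rho_A$, and $q_A\le D\rho_A^{\otimes b_A}$.
\item[2.] $Q_N(\Pb_N\in O)\to1$.
\item[3.] $\ent[Q_N|\rho^{\otimes N}]\le N(\Sc(\Pb)+\epsilon)$.
\item[4.] If $\rho$ has compact support $\Sigma$, then $\sum_A\operatorname{diam}(A\cap\Sigma)^d\le D$.
\end{itemize}
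\end{proposition}

The proposition is proved in Section \ref{sec:cells}. Item 4 is used only in the Appendix. We now deduce that $\overline J\le J$, and conclude.

\begin{proof}[Proof of the lower bound]
Let $J(\Pb)<\infty$. Given $O$ and $\epsilon$, take $Q_N$ as above, and let $Q_N'=Q_N(\cdot\,|\,\Pb_N\in O)$.

\textbf{Step 1} [Marginals].
Fix $l\ge1$, and put $(N)_l=N(N-1)\cdots(N-l+1)$. Under $Q_N$, the first $l$ points fall in given cells $A_1,\dots,A_l$ with probability at most $\prod_ib_{A_i}/(N)_l$, with equality if the cells are distinct. By item 1, the density of the $l$-point marginal with respect to $\rho^{\otimes l}$ is therefore at most $D^lN^l/(N)_l$. It equals $N^l/(N)_l$ when the cells are distinct, that is, outside a set of $\rho^{\otimes l}$-measure at most $l^2b/N$. By item 2, the corresponding density for the symmetric measure $Q_N'$ is also uniformly bounded, and tends to $1$ in measure. Hence
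\begin{equation}\label{eq:marg}
\int U_N(\psi)\dd Q_N'\longrightarrow\int\psi\dd\rho^{\otimes l}\qquad\text{for every }\psi\in L^1(\rho^{\otimes l}).
\end{equation}

\textbf{Step 2} [Change of measure].
By \eqref{eq:bit} and items 2 and 3, $\ent[Q_N'|\rho^{\otimes N}]\le N(\Sc(\Pb)+\epsilon)+o(N)$. Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
\frac1N\log\Gamma_N(\Pb_N\in O)\ge-\Sc(\Pb)-\epsilon-\frac1N\int\log\frac{\rho^{\otimes N}}{\Gamma_N}\dd Q_N'-o(1).
\end{equation}
For Theorem \ref{thm:many}, the logarithm equals $NU_N(\Phi_\rho)$, and \eqref{eq:marg} gives $\overline J(\Pb)\le J(\Pb)$. For Theorem \ref{thm:pair}, it equals $(N-1)U_N(\Phi_\rho)+U_N(\theta V+\log\rho)$ by \eqref{eq:GammaI}. The same conclusion follows, provided $\theta V+\log\rho\in L^1(\rho)$.

\textbf{Step 3} [Removing the proviso].
The function $\theta V+\log\rho$ is finite $\rho$-a.e., because $\Phi_\rho$ is integrable. Let $B_j$ be the set where $\rho>0$ and $|\theta V+\log\rho|\le j$, and let $\rho_j=\rho(\cdot|B_j)$. For $x\notin B_j$, let $\Pb_j^x=\delta_\emptyset$. For $x\in B_j$, let $\Pb_j^x$ be the superposition of $\Pb^x$ and an independent Poisson process of intensity $\rho_j(x)-\rho(x)$. Then $\Pb_j\in\M_s$ has intensity $\rho_j$. For $F\in\Lc_R$,
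\[
|\langle F,\Pb_j\rangle-\langle F,\Pb\rangle|\le R^d\|F\|\,\|\rho_j-\rho\|_{L^1}\longrightarrow0 .
\]
The superposition is a Markov kernel taking $\Poi^{\rho(x)}$ to $\Poi^{\rho_j(x)}$, so $\Sc(\Pb_j)\le\Sc(\Pb)$. By dominated convergence, $\I_\Phi(\rho_j)\to\I_\Phi(\rho)$. Step 2 applies to $\Pb_j$, and $\overline J$ is lower semi-continuous. Hence $\overline J(\Pb)\le J(\Pb)$.

\textbf{Step 4} [Conclusion].
We have shown that $\underline J\ge J\ge\overline J$. Moreover $\inf J=\inf\I_\Phi$, since $\Sc\ge0$ and $\Sc(\Pib^\rho)=0$. Lemma \ref{lem:glob} now gives Theorem \ref{thm:pair}, and the implication $2\Rightarrow3$ of Theorem \ref{thm:many}. The implication $3\Rightarrow1$ is clear. If 1 holds, then some $Z_n$ is finite, so $\frac1N\log Z_N\to-\inf\I_\Phi$ by Lemma \ref{lem:glob}. This limit must be finite, which gives 2.
\end{proof}

\section{Proof of Proposition \ref{prop:cells}}\label{sec:cells}

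\begin{proof}
Write $h=\Sc(\Pb)$. We may assume that $O$ is defined by finitely many inequalities $|\langle F,\cdot\rangle-\langle F,\Pb\rangle|<2\delta$, with $F\in\Lc_S$ and $\|F\|\le1$. Fix $R>2S$ and $\eta\in(0,\frac19)$ such that
\begin{equation}\label{eq:param}
S^d\Big(\frac{4dS}R+9\eta\Big)<\delta,\qquad3\eta\log\frac1{3\eta}<\frac\epsilon2 .
\end{equation}
Three more parameters $M,b,L$ will be chosen large, in this order and independently of $N$. A \emph{change} means the addition or deletion of one point. The entropy of a random configuration means that of its law. For a Borel set $B$, let $\Poi_B$ be the Poisson process of intensity $N\rho\mathbf 1_B$.

\textbf{Step 1} [Tiles and cells].
Divide $\R^d$ into half-open cubes $K$ of side $r=RN^{-1/d}$, called tiles. Let $z_K$ be the center of $K$, and $K(z)$ the tile containing $z$. Run through the tiles in some order, and cut each time the accumulated $\rho$-mass reaches a multiple of $b/N$ smaller than $1$. A cut may split a tile, which is possible because $\rho$ has no atoms. We obtain $\lceil N/b\rceil$ cells. All have $b_A=b$, except the last, for which $1\le b_A\le b$. At most $N/b$ tiles are split.

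If $\Sigma$ is compact, we choose the order as follows. Cover $\Sigma$ by a cube of $2^{jd}$ tiles, with $2^jr$ bounded in $N$. List these tiles first, along the Hilbert curve. Then consecutive tiles share a face, and each dyadic subcube is traversed without interruption. Any $t$ consecutive tiles lie in two adjacent dyadic cubes of side at most $2t^{1/d}r$, so their union has diameter at most $4\sqrt d\,t^{1/d}r$. Therefore
\[
\sum_A\operatorname{diam}(A\cap\Sigma)^d\le(4\sqrt d)^dr^d\big(2^{jd}+N/b\big),
\]
which is bounded. This is item 4.

\textbf{Step 2} [Generating microstates].
Independently for each tile, pick $x_K$ uniformly in $K$, draw $C$ from $\Pb^{x_K}$, and put $C_K^0=(z_K+N^{-1/d}C)\cap K$. The union $C^0$ has intensity $N\rho_N$, where $\rho_N(z)=\fint_{K(z)}\rho$. We claim that, for each test function $F$ defining $O$,
\begin{equation}\label{eq:mean0}
\big|\E\langle F,\Pb_N(C^0)\rangle-\langle F,\Pb\rangle\big|\le4dS^{d+1}/R+o(1).
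\end{equation}

Let $e_N(z)=\fint_{K(z)}\E_{\Pb^x}[F(z,\cdot)]\dd x$. If the window $z+N^{-1/d}\square_S$ lies in $K(z)$, then $\E[F(z,N^{1/d}(C^0-z))]=e_N(z)$ by stationarity. The other windows lie within distance $SN^{-1/d}$ of the faces of the tiles, in a set of $\rho_N$-measure at most $2dS/R$. Since $|F|\le|C|(\square_S)$, they contribute at most $2dS^{d+1}/R$ to each of $\E\langle F,\Pb_N(C^0)\rangle$ and $\int e_N$.

As $h<\infty$, we have $\Pb_S^x\ll\Poi_S^1$ for a.e.\ $x$. The function $u(x,C)=|C|(\square_S)\frac{\mathrm d\Pb_S^x}{\mathrm d\Poi_S^1}(C)$ is in $L^1(\mathrm dx\otimes\Poi_S^1)$. By continuity of translations in $L^1$,
\[
\Big|\int e_N-\langle F,\Pb\rangle\Big|\le\int\fint_{K(z)}\|u(x,\cdot)-u(z,\cdot)\|_{L^1(\Poi_S^1)}\dd x\dd z\longrightarrow0 .
\]
This proves \eqref{eq:mean0}.

\textbf{Step 3} [Correcting the intensity].
Given $x_K$, keep each point $y$ of $C_K^0$ independently with probability $\min(1,\rho(y)/\rho(x_K))$. Then add an independent Poisson process of intensity $N(\rho-\rho(x_K))^+\mathbf 1_K$. Call the result $C_K^1$, and the union $C^1$. It has intensity exactly $N\rho$. The expected number of changes is
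\[
N\int\fint_{K(z)}|\rho(z)-\rho(x)|\dd x\dd z=o(N).
\]
Given $x_K$, this operation is a Markov kernel that takes the Poisson process of constant intensity $N\rho(x_K)$ on $K$ to $\Poi_K$. By convexity and \eqref{eq:spec},
\begin{equation}\label{eq:ent1}
\ent[C^1|\Poi_{\R^d}]=\sum_K\ent[C_K^1|\Poi_K]\le\sum_K\fint_K\ent[\Pb_R^x|\Poi_R^{\rho(x)}]\dd x\le Nh .
\end{equation}

Write $|C|$ for the total number of points. Since $t\mathbf 1_{t>M}\le2(t-M/2)^+$, we can fix $M$ such that, for large $N$,
\begin{equation}\label{eq:ui}
\sum_K\E\big[|C_K^1|\mathbf 1_{|C_K^1|>M}\big]\le\frac{2N}{R^d}\int\Big(|C|(\square_R)-\frac M2\Big)^+\dd\Pb+o(N)\le\eta N .
\end{equation}

\textbf{Step 4} [Decoupling the cells].
For each split tile $K$ and each cell $A$ meeting it, replace $C_K^1\cap A$ by an independent copy. We obtain independent configurations $C_A$, distributed as $C^1\cap A$. By \eqref{eq:ui}, the expected number of changes is at most $2(MN/b+\eta N)$. By \eqref{eq:ent1} and superadditivity, the entropies $H_A=\ent[C_A|\Poi_A]$ satisfy $\sum_AH_A\le Nh$.

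The variable $|C^1\cap A|$ has mean $b_A$. The contribution to it of the tiles with $|C_K^1|\le M$ is a sum of independent variables with values in $[0,M]$, so has variance at most $Mb_A$. The remainder is controlled by \eqref{eq:ui}. Thus
\begin{equation}\label{eq:fluct}
\sum_A\E\big||C_A|-b_A\big|\le\lceil N/b\rceil\sqrt{Mb}+2\eta N .
\end{equation}

\textbf{Step 5} [Fixing the number of points].
Let $f_A$ be the density of the law of $C_A$ with respect to $\Poi_A$. Call the cell \emph{rejected} if $f_A(C_A)>L$. This has probability at most $(H_A+1)/\log L$, because $\E[(\log f_A(C_A))^+]\le H_A+1$. In a rejected cell, keep $j_A=0$ points. In any other cell, order the points uniformly at random and keep the first $j_A=\min(|C_A|,b_A-1)$.

The kept points have intensity $b_A\rho_A-\sigma_A$, for a measure $0\le\sigma_A\le b_A\rho_A$. Its mass is $s_A=\E[b_A-j_A]\ge1$. Add $b_A-j_A$ independent points with law
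\begin{equation}\label{eq:sigma}
\sigma_A/s_A\le(b_A/s_A)\rho_A\le b\,\rho_A .
\end{equation}
Let $q_A$ be the law of the resulting $b_A$ points, in uniformly random order. The added points have intensity $\sigma_A$, so the one-point marginals of $q_A$ equal $\rho_A$.

On the event that the cell is not rejected and $|C_A|=t$, the ordered points of $C_A$ have law at most $L\,\Poi_A(|C|=t)\,\rho_A^{\otimes t}$. Sum over $t$, add the rejected case, and use \eqref{eq:sigma}. This gives $q_A\le(L+1)b^b\rho_A^{\otimes b_A}$, and item 1 is proved.

In this step the expected numbers of deleted and of added points both equal $\sum_As_A$. In a cell that is not rejected, $b_A-j_A\le1+(b_A-|C_A|)^+$. By \eqref{eq:fluct}, for $b$ and then $L$ large,
\begin{equation}\label{eq:s}
\sum_As_A\le\lceil N/b\rceil\big(1+\sqrt{Mb}\big)+2\eta N+\frac{b\,(Nh+\lceil N/b\rceil)}{\log L}\le3\eta N .
\end{equation}

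\textbf{Step 6} [The field].
If $b$ is large, Steps 3 to 5 make at most $9\eta N$ changes on average, for large $N$. By \eqref{eq:lip}, \eqref{eq:mean0} and \eqref{eq:param}, the mean of $\langle F,\Pb_N\rangle$ under $Q_N$ is then within $\delta$ of $\langle F,\Pb\rangle$. This variable is a function of $\lceil N/b\rceil$ independent cells, each of which affects it by at most $2bS^d/N$. Its variance is therefore $O(1/N)$, and item 2 follows.

\textbf{Step 7} [Entropy estimate].
Condition on $|C_A|$. By the chain rule, the entropy of the ordered points of $C_A$ with respect to $\rho_A^{\otimes|C_A|}$ is at most $H_A$ on average. Conditioning also on whether the cell is rejected adds at most $\log2$, by \eqref{eq:bit}. Discarding points does not increase the entropy. Under this conditioning, the added points are independent of the kept ones, and each contributes at most $\log(b_A/s_A)$ by \eqref{eq:sigma}. Convexity now gives
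\[
\ent[q_A|\rho_A^{\otimes b_A}]\le H_A+\log2+s_A\log(b_A/s_A).
\]
By concavity of the logarithm and \eqref{eq:s}, the last terms sum to at most $3\eta N\log\frac1{3\eta}$.

The symmetrization of $\bigotimes_A\rho_A^{\otimes b_A}$ is $\rho^{\otimes N}$ conditioned on having $b_A$ points in each cell. Since $N!\ge(N/e)^N$ and $t!\le e\sqrt t\,(t/e)^t$, that event has probability
\[
N!\prod_A\frac{(b_A/N)^{b_A}}{b_A!}\ge(e\sqrt b)^{-\lceil N/b\rceil}.
\]
Therefore
\[
\ent[Q_N|\rho^{\otimes N}]\le Nh+3\eta N\log\frac1{3\eta}+\lceil N/b\rceil\log(2e\sqrt b).
\]
For $b$ large, item 3 follows from \eqref{eq:param}.
\end{proof}

\section{Appendix: general interactions at mid temperature}

We now let $N\beta\to\infty$. For Coulomb, super-Coulomb Riesz and one-dimensional log gases, an LDP in this regime is derived in the appendix of \cite{PG} from the results of \cite{LS}, and under their regularity hypotheses. Proposition \ref{prop:cells} gives a direct proof for a wider class of kernels. Item 3 below says that $\beta g$ is almost constant at the microscopic scale.

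\begin{theorem}\label{thm:mid}
Let $g,V:\R^d\to(-\infty,\infty]$ be lower semi-continuous, with $g\in L^1_{\rm loc}$ even and $V$ bounded below. Let $N\beta\to\infty$. Assume:
\begin{itemize}
\item[1.] $W(x,y)\ge c\log(1+|x|)-1/c$ for some $c>0$.
\item[2.] $\mathcal E_V(\mu)=\int W\dd\mu^{\otimes2}$ has a finite minimum on $\mathcal P(\R^d)$, attained at a single measure $\mu_V$, which has a bounded density and compact support.
\item[3.] Off the origin, $\beta g=u_N+w_N$, where $w_N\ge0$ and $u_N$ is even and continuous on $\R^d$. We have $\iint u_N(x-y)\dd\nu\dd\nu\ge0$ for every compactly supported signed measure $\nu$ of total mass zero. For some $\epsilon_N\to0$ and all $x$,
\[
N\int w_N\le\epsilon_N,\qquad u_N(0)-u_N(x)\le\epsilon_N(1+N|x|^d).
\]
\end{itemize}
Then under $\mathbf P_{N,\beta}$ the field satisfies an LDP in $\M$ at speed $N$. The good rate function equals $\Sc(\Pb)$ if $\rho=\mu_V$, and $\infty$ otherwise. Furthermore,
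\[
\log Z_{N,\beta}=-\beta N^2\mathcal E_V(\mu_V)+Nu_N(0)-N\int\mu_V\log\mu_V+o(N).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1} [Splitting].
Write $\mu=\mu_V$ and $\zeta(x)=2\int W(x,y)\dd\mu(y)-2\mathcal E_V(\mu)$. Let $\nu$ be the uniform law on a bounded set on which $V$ is bounded. Differentiating $\mathcal E_V((1-t)\mu+t\nu)$ at $t=0$ gives $\int\zeta\dd\nu\ge0$. Thus $\zeta\ge0$ a.e. Since $\int\zeta\dd\mu=0$, we have $\zeta=0$ $\mu$-a.e. By item 1, $e^{-a\zeta}\in L^1$ for some $a>0$. Define
\[
Y_N=\beta\Big(\sum_{i\ne j}g(x_i-x_j)-2N\sum_i(g*\mu)(x_i)+N^2\mathcal E(\mu)\Big)+Nu_N(0).
\]
The Gibbs measure is proportional to $\Gamma_N$, where
\begin{equation}\label{eq:split}
-\log\Gamma_N:=\beta\big(\mathcal H_N-N^2\mathcal E_V(\mu)\big)+Nu_N(0)=Y_N+N\beta\sum_i\zeta(x_i).
\end{equation}
The contribution of $u_N$ to $Y_N$ is $N^2$ times the $u_N$-energy of $\emp_N-\mu$, which is non-negative. Since $w_N\ge0$, for a.e.\ $X_N$ we get
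\begin{equation}\label{eq:Ylow}
Y_N\ge-2N\sum_i(w_N*\mu)(x_i)\ge-2\|\mu\|_\infty\epsilon_NN .
\end{equation}
Put $J(\Pb)=\Sc(\Pb)+\int\mu\log\mu$ if $\Pb\in\M$ has intensity $\mu$, and $J=\infty$ elsewhere. By Lemma \ref{lem:glob}, it suffices to prove $\underline J\ge J\ge\overline J$ for these $\Gamma_N$.

\textbf{Step 2} [Upper bound].
For large $N$, \eqref{eq:split} and \eqref{eq:Ylow} show that both $\Gamma_N$ and $\Gamma_N^{1/2}$ are at most $e^{o(N)}\prod_ie^{-a\zeta(x_i)}$ a.e. Apply Section \ref{sec:up} with $k=n=1$ and $\Phi=a\zeta$. This gives $\underline J=\infty$ outside $\M_s$, and $\underline J\ge J$ at processes of intensity $\mu$.

If $\rho\ne\mu$, then $\mathcal E_V(\rho)>\mathcal E_V(\mu)+2\delta$ for some $\delta>0$. The function $W$ is an increasing limit of bounded Lipschitz functions. So Lemma \ref{lem:U} gives a neighborhood $O$ of $\Pb$ on which $U_N(W)>\mathcal E_V(\mu)+2\delta$ for large $N$. Now $\mathcal H_N=N(N-1)U_N(W)+\sum_iV(x_i)$. Testing item 3 with $\nu=\delta_0-\delta_x$ gives $u_N\le u_N(0)$, whence $u_N(0)\ge\beta\mathcal E(\mu)-\|\mu\|_\infty\epsilon_N/N$. By \eqref{eq:split}, for large $N$ and $\Pb_N\in O$, we have $\Gamma_N\le e^{-\delta\beta N^2}$. Therefore
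\[
\Gamma_N(\Pb_N\in O)\le e^{-\delta\beta N^2/2}\int\Gamma_N^{1/2}\le e^{-\delta\beta N^2/2+O(N)},
\]
and $\underline J(\Pb)=\infty$.

\textbf{Step 3} [Lower bound].
Let $J(\Pb)<\infty$, and take $Q_N$ from Proposition \ref{prop:cells}. Put $v_N=\beta g-u_N(0)$. The one-point marginal of $Q_N$ is exactly $\mu$, so
\[
\int Y_N\dd Q_N=\int\sum_{i\ne j}v_N(x_i-x_j)\dd Q_N-N^2\iint v_N(x-y)\dd\mu\dd\mu .
\]
The cells are independent and have the exact intensity. Hence the contributions of pairs of distinct cells to the two terms cancel. Within one cell we use $q_A\le D\mu_A^{\otimes b_A}$ and $|v_N|\le u_N(0)-u_N+w_N$. With $\Sigma$ the support of $\mu$, this gives
\begin{align*}
\int Y_N\dd Q_N&\le(D+1)\sum_Ab_A^2\iint|v_N(x-y)|\dd\mu_A\dd\mu_A\\
&\le(D+1)\,\epsilon_N\sum_A\Big(b^2\big(1+N\operatorname{diam}(A\cap\Sigma)^d\big)+b_A\|\mu\|_\infty\Big).
\end{align*}
By item 4 of Proposition \ref{prop:cells}, the right side is $o(N)$. Since $Q_N'\le2Q_N$ for large $N$, \eqref{eq:Ylow} shows that $\int Y_N\dd Q_N'\le o(N)$ as well. Finally, $\log(\mu^{\otimes N}/\Gamma_N)=Y_N+NU_N(\log\mu)$ holds $Q_N'$-a.s. Now \eqref{eq:marg} and \eqref{eq:jensen} give $\overline J(\Pb)\le J(\Pb)$.
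\end{proof}

\begin{remark}[Riesz and log kernels]
Let $p=\min(2,d)$ and $-p<\alpha<d$. Let $g=\alpha^{-1}|x|^{-\alpha}$, or $g=-\log|x|$ if $\alpha=0$. Then item 3 holds in the whole range
\[
N^{-1}\ll\beta\ll N^{-\alpha/d}.
\]
To see this, put $\tau=N^{-1/d}$, $c_\alpha=1/\Gamma(1+\alpha/2)$ and $w_N(x)=\beta c_\alpha\int_0^\tau e^{-|x|^2/t^2}t^{-\alpha-1}\dd t$. Then $N\int w_N=O(\beta N^{\alpha/d})$. Comparing radial derivatives shows that $u_N=\beta g-w_N$ extends continuously to the origin, with
\[
u_N(0)-u_N(x)=\beta c_\alpha\int_\tau^\infty\big(1-e^{-|x|^2/t^2}\big)t^{-\alpha-1}\dd t\le\frac{c_\alpha}{p+\alpha}\,\beta N^{\alpha/d}\Big(\frac{|x|}\tau\Big)^p .
\]
We conclude because Gaussians are positive definite and $(|x|/\tau)^p\le1+N|x|^d$.

The exponents $\alpha<d-2$, among them the log gas in dimension $d\ge3$, are not covered by \cite{PG,LS,AS}. For the kernels treated in \cite{LS}, the range cannot be enlarged, since the renormalized energy enters the rate function when $\beta$ has order $N^{-\alpha/d}$.
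\end{remark}

\begin{remark}[Bounded kernels]
If $g$ is continuous and positive definite, as are the kernels of \cite{PPT1}, take $w_N=0$. Item 3 then holds for every bounded sequence $\beta$. If $g$ is also $C^2$, then $g(0)-g(x)=O(|x|^p)$, and item 3 holds whenever $\beta\ll N^{p/d}$.
\end{remark}

\end{document}
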